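\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\vecv}{\mathbf{v}}
\newcommand{\vecw}{\mathbf{w}}
\newcommand{\vecY}{\mathbf{Y}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\trunc}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Strong Approximation for Large Covariance Matrices]{A short proof of the strong approximation for variance-covariance matrices of high-dimensional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

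\begin{abstract}
Bilinear forms of a sample variance-covariance matrix estimate covariances between projections of a vector time series. Steland and von Sachs showed that, for linear processes with possibly long memory and $\ell_1$-bounded projections, their partial sums admit a strong approximation by Brownian motion, whatever the dimension. We give a short proof which uses neither a martingale approximation nor an existing invariance principle. A counting argument replaces the sums over disjoint time intervals by independent quadratic forms, and these are coupled to normal variables by the Berry--Esseen theorem. The random constant in the error bound has an expectation which is bounded in the sample size. For suitable versions this yields the universal constant conjectured by those authors. We also determine exactly when the asymptotic variance parameter needed in the theorem exists.\\
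Keywords: Brownian motion, Change-points, Long memory, Quadratic forms, Quantile coupling, Strong approximation, Time series
\end{abstract}

\maketitle

\section{Introduction}

When many time series are observed together, their variance-covariance matrix is often examined through a few projections, such as portfolios or sparse principal components. Inference then rests on bilinear forms of the sample variance-covariance matrix, and sequential procedures need the whole path of the corresponding partial sums. The main result of \citet[Theorem~4.1]{SvS2017} approximates this path by a Brownian motion, with an almost sure error of order $t^{1/2-\lambda}$. It places no restriction on the dimension, and it allows for long memory and for innovations which are not identically distributed.

The proof given there follows \citet{Kouritzin1995}, who treated two linear processes. One constructs an approximating martingale, bounds the remainder, estimates conditional variances in $L_1$, and then invokes the almost sure invariance principle of \citet{Philipp1986}. The last step gives no control of the constant in the error bound as the sample size varies. \citet{SvS2017} conjectured that a universal constant can be chosen, and the question is still listed as open in \citet{SvS2018}. Refined martingale approximations for change-point models are due to \citet{Steland2020}. The general couplings of \citet{BLW2014}, \citet{MS2023} and \citet{LiWu2026} require summable physical dependence coefficients, which excludes the long memory case. \citet{ZKW2026} do allow for long memory. They study the maximal entry of the estimation error at a given sample size for Gaussian series, by martingale and $m$-dependent approximations.

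This article proves the theorem directly. To each time interval we attach a quadratic form in the innovations of that interval alone. It is close to the sum over the interval, because a small shift changes only a few points of a long interval. Forms attached to disjoint intervals are independent, so that no gaps between blocks and no conditional variances are needed. With long enough blocks, the errors can be added by the triangle inequality. Beyond elementary properties of Brownian motion, the outside results used are Burkholder's inequality and the Berry--Esseen theorem. The exponent $\lambda$ is explicit, but we do not try to optimize it.

The ingredients have a history. The coefficients of our quadratic forms are those of the martingale in \citet{Kouritzin1995}, and they go back to the decomposition of \citet{PS1992}. Approximations of quadratic forms of linear processes by forms in the innovations are studied by \citet{BGK2007}. Coupling block sums by the quantile transform is the method of \citet{CR1975}, and polynomially growing blocks are familiar from \citet{PhSt1975}. Independent local versions of blocks also occur in \citet{LiWu2026}. Our contribution is the short estimate of Lemma~\ref{L1} and an arrangement of these ideas in which it is the only estimate on the time series that is needed.

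One point in the original statement needs correction. The theorem involves an asymptotic variance parameter $\alpha_n^2$, whose existence is asserted in \citet[Lemma~3.1]{SvS2017}. It need not exist if the variances of the innovations oscillate, and then the approximation is false. We prove the theorem under a weaker form of the relation which defines $\alpha_n$ there, and we show that this weaker form is also necessary. So every case in which the original assertion is true is covered. In the remaining cases the same proof gives an approximation with a time-varying variance.

Section~\ref{S2} introduces the bilinear forms. Section~\ref{S3} describes the model, states two lemmas and discusses the variance parameter. The strong approximations are formulated in Section~\ref{S4} and applied to change-point tests in Section~\ref{S5}. The appendix contains the proofs.

\section{Projections of high-dimensional time series}\label{S2}

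Let $\vecY_{ni}=(Y_{ni}^{(1)},\dots,Y_{ni}^{(d_n)})'$, $i\ge1$, be a mean zero time series of arbitrary dimension $d_n$, of which the first $n$ vectors are observed. Let $\vecv_n,\vecw_n\in\R^{d_n}$ be deterministic weighting vectors with
\begin{equation}\label{l1}
\sup_{n\in\N}\big(\|\vecv_n\|_{\ell_1}+\|\vecw_n\|_{\ell_1}\big)<\infty .
\end{equation}
The object of study is
\[
D_{nt}=\vecv_n'\sum_{1\le i\le t}\big[\vecY_{ni}\vecY_{ni}'-E(\vecY_{ni}\vecY_{ni}')\big]\vecw_n,\qquad t\ge0 .
\]
Its rescaled and tied-down versions are
\[
\calD_n(t)=n^{-1/2}D_{n,\trunc{nt}},\qquad
\calD_n^0(t)=\calD_n(t)-\frac{\trunc{nt}}{n}\calD_n(1),\qquad t\in[0,1].
\]
Thus $\calD_n(1)=\sqrt n\,\vecv_n'(\widehat{\boldsymbol\Sigma}_n-E\widehat{\boldsymbol\Sigma}_n)\vecw_n$ for the sample variance-covariance matrix $\widehat{\boldsymbol\Sigma}_n=n^{-1}\sum_{i\le n}\vecY_{ni}\vecY_{ni}'$.

\section{A linear process framework}\label{S3}

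\subsection{Model and assumptions}

We work in the model of \citet{SvS2017}. The innovations $\epsilon_k$, $k\in\Z$, are independent and centered, with $\sup_kE|\epsilon_k|^{4+\delta}<\infty$ for some $\delta>0$. Write $\sigma_k^2=E\epsilon_k^2$ and $\gamma_k=E\epsilon_k^4$. We may take $\delta\le2$, and we put $p=2+\delta/2\in(2,3]$. The coordinates are
\begin{equation}\label{model}
Y_{ni}^{(\nu)}=\sum_{j=0}^\infty c_{nj}^{(\nu)}\epsilon_{i-j},\qquad \nu=1,\dots,d_n .
\end{equation}

\textbf{Assumption (A)} For some $0<\theta<1/2$,
\[
\sup_{n\in\N}\max_{\nu\le d_n}|c_{nj}^{(\nu)}|^2=O\big((j\vee1)^{-3/2-\theta}\big).
\]

The projections $\vecv_n'\vecY_{ni}$ and $\vecw_n'\vecY_{ni}$ are linear processes with coefficients $a_j=\sum_\nu v_{n\nu}c_{nj}^{(\nu)}$ and $b_j=\sum_\nu w_{n\nu}c_{nj}^{(\nu)}$. By \eqref{l1} and (A), there is a constant $K$, independent of $n$, such that
\begin{equation}\label{ab}
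|a_j|,\ |b_j|\le K(j+1)^{-3/4-\theta/2},\qquad j\ge0 .
\end{equation}
The dimension plays no further role, and we often suppress the index $n$.

We write $\|\cdot\|_p$ for the $L_p$-norm. The notation $x\ll y$ means $x\le cy$, where $c$ depends only on $K,\theta,\delta$, the moment bound, and the exponent $\eta$ in \eqref{V} below. In particular, $c$ does not depend on $n$.

\subsection{Approximation by independent quadratic forms}

For a finite interval $I$ of positive integers let
\begin{align*}
D(I)&=\sum_{i\in I}\big[(\vecv_n'\vecY_{ni})(\vecw_n'\vecY_{ni})-E\{(\vecv_n'\vecY_{ni})(\vecw_n'\vecY_{ni})\}\big],\\
Z(I)&=f_0\sum_{r\in I}(\epsilon_r^2-\sigma_r^2)+\sum_{r,s\in I,\ s<r}f_{r-s}\,\epsilon_r\epsilon_s,
\end{align*}
where $f_0=\sum_{i\ge0}a_ib_i$ and $f_h=\sum_{i\ge0}(a_ib_{i+h}+a_{i+h}b_i)$ for $h\ge1$. The variables $Z(I)$ are centered, and they are independent for disjoint intervals.

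\begin{lemma}\label{L1}
We have $|f_h|\ll(h+1)^{-1/2-\theta/4}$ and, for every interval $I$ of $N$ points,
\begin{align}
\|D(I)-Z(I)\|_p&\ll N^{(1-\theta)/2},\label{loc}\\
\Big\|\max_{k\in I}|D(I\cap[1,k])|\Big\|_p+\|Z(I)\|_p&\ll N^{1/2}.\label{max}
\end{align}
\end{lemma}

Let $I$ and $J$ be disjoint intervals of at most $N$ points. Since $E[Z(I)Z(J)]=0$, the lemma and the Cauchy--Schwarz inequality give
\begin{equation}\label{cov}
|\Cov(D(I),D(J))|\ll N^{1-\theta/2},\qquad |\Var D(I)-\Var Z(I)|\ll N^{1-\theta/2}.
\end{equation}
The second lemma is a standard form of the quantile coupling.

\begin{lemma}\label{L2}
Let $S=X_1+\dots+X_m$ be a sum of independent centered variables in $L_p$, with $s^2=\Var S$. Let $U$ be uniform on $(0,1)$ and independent of $S$. There is a standard normal variable $G$, which is a function of $(S,U)$, such that
\[
E|S-sG|\ll\Big(\sum_{i=1}^mE|X_i|^p\Big)^{1/p}.
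\]
\end{lemma}

\subsection{The asymptotic variance parameter}

Call $\alpha_n\ge0$, $n\ge1$, \emph{asymptotic standard deviations} if, for some $\eta>0$ and some finite numbers $M_n$,
\begin{equation}\label{V}
|\Var D_{nk}-\alpha_n^2k|\le M_nk^{1-\eta},\qquad k,n\ge1 .
\end{equation}
Then $\alpha_n^2=\lim_k k^{-1}\Var D_{nk}\ll1$ by \eqref{max}.

\begin{remark}\label{R1}
The summands of $Z(I)$ are uncorrelated, so that
\[
\Var Z(I)=f_0^2\sum_{r\in I}(\gamma_r-\sigma_r^4)+\sum_{r,s\in I,\ s<r}f_{r-s}^2\sigma_r^2\sigma_s^2 .
\]
\citet[Lemma~3.1]{SvS2017} introduce $\alpha_n$ by the property that this expression differs from $\alpha_n^2|I|$ by $O(|I|^{1-\theta})$, uniformly in $I$ and $n$. (The bound is printed without absolute values, but it is used in the two-sided sense.) By \eqref{cov}, their property implies \eqref{V} with $\eta=\theta/2$ and bounded $M_n$.

If $\sigma_k^2=\sigma^2$ and $\gamma_k=\gamma$ for $k\ge1$, then \eqref{V} holds with $\eta=\theta/4$, bounded $M_n$ and
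\[
\alpha_n^2=(\gamma-\sigma^4)f_0^2+\sigma^4\sum_{h\ge1}f_h^2 .
\]
This follows from \eqref{cov}, since by Lemma~\ref{L1}
\[
0\le\alpha_n^2|I|-\Var Z(I)=\sigma^4\sum_{h\ge1}\min(h,|I|)f_h^2\ll|I|^{1-\theta/4}.
\]

In general no such parameter exists. Take $d_n=1$, unit weights and $Y_{ni}^{(1)}=\epsilon_i$. Let the innovations be normal, with variance alternately $1$ and $2$ on the ranges $2^m\le i<2^{m+1}$. Then $k^{-1}\Var D_{nk}=2k^{-1}\sum_{i\le k}\sigma_i^4$ has no limit.
\end{remark}

\section{Asymptotics}\label{S4}

For a standard Brownian motion $B_n$ on $[0,\infty)$ put $\overline B_n(t)=n^{-1/2}B_n(nt)$ and $\overline B{}_n^0(t)=\overline B_n(t)-t\overline B_n(1)$, $t\in[0,1]$. The following is Theorem~4.1 of \citet{SvS2017}. The moment bound on $C_n$ is an addition, and no change to equivalent versions is needed.

\begin{theorem}\label{T1}
Assume \eqref{l1}, \eqref{model} and (A), and let $\alpha_n$ be as in \eqref{V}. There is a $\lambda\in(0,1/2)$, depending only on $\delta,\theta,\eta$, with the following property. An extension of the probability space carries standard Brownian motions $B_n$ and random variables $C_n$ with $EC_n\ll1+\sqrt{M_n}$ such that, almost surely, for every $n$,
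\begin{equation}\label{SA}
|D_{nt}-\alpha_nB_n(t)|\le C_nt^{1/2-\lambda}\qquad\text{for all }t>0,
\end{equation}
and, for $1\le k\le n$,
\begin{equation}\label{SA0}
\Big|D_{nk}-\frac knD_{nn}-\alpha_n\Big[B_n(k)-\frac knB_n(n)\Big]\Big|\le2C_nk^{1/2-\lambda}.
\end{equation}
Moreover,
\begin{align}
\sup_{t\in[0,1]}\big|\calD_n(t)-\alpha_n\overline B_n(\trunc{nt}/n)\big|&\le C_nn^{-\lambda},\label{SA1}\\
\sup_{t\in[0,1]}\big|\calD_n^0(t)-\alpha_n\overline B{}_n^0(\trunc{nt}/n)\big|&\le2C_nn^{-\lambda}.\label{SA2}
\end{align}
In particular, both suprema, and hence the maxima over $t=k/n$, are $o(1)$ a.s.\ if $C_nn^{-\lambda}=o(1)$ a.s.
\end{theorem}

When $M_n$ is bounded, as it is for the parameters of \citet{SvS2017}, the suprema in \eqref{SA1} and \eqref{SA2} are $O(n^{-\lambda})$ in $L_1$ without any further condition. If one passes to an equivalent version for each $n$, as those authors do, the rate also holds almost surely.

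\begin{corollary}\label{C1}
Suppose in addition that $\sup_nM_n<\infty$. One probability space carries a finite random variable $C$ and, for each $n$, an equivalent version of $(D_{n\bullet},B_n)$, such that \eqref{SA}--\eqref{SA2} hold a.s.\ for all $n$ with $C$ in place of $C_n$.
\end{corollary}

This is the conjectured universal constant. It has to be random, because $B_n(1)$ is unbounded while $D_{n1}$ may be bounded. As in the original theorem, nothing is claimed about the joint law of versions belonging to different $n$.

The last result explains the role of \eqref{V}. It is not used for Theorem~\ref{T1}.

\begin{theorem}\label{T2}
Assume \eqref{l1}, \eqref{model} and (A) only.
\begin{itemize}
\item[(i)] Suppose that, for each $n$, a version of $D_{n\bullet}$ and a standard Brownian motion satisfy \eqref{SA} with some $\alpha_n\ge0$, an a.s.\ finite $C_n$ and a common $\lambda>0$. Then \eqref{V} holds.
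\item[(ii)] There always exist uniformly bounded deterministic step functions $\alpha_n(u)\ge0$ such that \eqref{SA} holds, with $EC_n\ll1$, when $\alpha_nB_n(t)$ is replaced by $\int_0^t\alpha_n(u)\,dB_n(u)$.
\end{itemize}
\end{theorem}

\section{Application to change-point analysis}\label{S5}

Under the no-change hypothesis of identically distributed innovations, the CUSUM process $\calD_n^0$ does not involve the unknown variance-covariance matrix. By Remark~\ref{R1}, \eqref{V} holds with bounded $M_n$. If $\inf_n\alpha_n>0$, then \eqref{SA2} and the continuity of the Brownian bridge $B^0$ yield
\[
\alpha_n^{-1}\max_{k\le n}|\calD_n^0(k/n)|\xrightarrow{\ d\ }\sup_{t\in[0,1]}|B^0(t)|,\qquad n\to\infty .
\]
In the same way, \eqref{SA1} shows that $\alpha_n^{-1}\calD_n(1)$ is asymptotically standard normal. Thus the limit laws behind the tests in \citet[Section~5.4]{SvS2017} hold for every sequence $d_n$, and the condition $C_nn^{-\lambda}=o(1)$ need not be checked.

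\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{L1}]
For a finitely supported array $q$ on $\Z^2$ put
\[
Q(q)=\sum_{r,s}q(r,s)\big[\epsilon_r\epsilon_s-E(\epsilon_r\epsilon_s)\big].
\]
We first recall the inequality of \citet{Whittle1960},
\begin{equation}\label{W}
\|Q(q)\|_p\ll\|q\|_{\ell_2}.
\end{equation}
By the inequalities of \citet{Burkholder1973} and Minkowski, martingale differences satisfy $\|\sum_r\xi_r\|_p^2\le c_p\sum_r\|\xi_r\|_p^2$. To get \eqref{W}, apply this to
\[
\xi_r=q(r,r)(\epsilon_r^2-\sigma_r^2)+\epsilon_r\sum_{s<r}[q(r,s)+q(s,r)]\epsilon_s,
\]
and once more to the inner sum, which is independent of $\epsilon_r$. By continuity, $Q$ and \eqref{W} extend to all $q\in\ell_2(\Z^2)$.

Put $a_j=b_j=0$ for $j<0$. Then $D(I)=Q(q)$ and $Z(I)=Q(z)$, where
\[
q(r,s)=\sum_{k\in I}a_{k-r}b_{k-s},\qquad z(r,s)=\eins_I(r)\eins_I(s)\sum_{k\in\Z}a_{k-r}b_{k-s}.
\]
The first identity is clear for finitely supported $a,b$, and it follows for $a,b\in\ell_2$ by taking limits in $L_1$. Compare the two arrays on the diagonal $s=r-h$, $h\ge0$:
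\[
q(r,r-h)=\sum_{i\ge0}a_ib_{i+h}\eins_{I-i}(r),\qquad z(r,r-h)=\sum_{i\ge0}a_ib_{i+h}\eins_{I\cap(I+h)}(r).
\]
The sets $I-i$ and $I\cap(I+h)$ have at most $N$ points each. Hence they differ in at most
\[
\min(2N,\,2i+h)\le2N^{1-\theta}(i+h+1)^\theta
\]
points. The triangle inequality in $\ell_2(\Z)$ gives
\[
\|q(\bullet,\bullet-h)\|_{\ell_2}\le N^{1/2}u_h,\qquad
\|(q-z)(\bullet,\bullet-h)\|_{\ell_2}\le\sqrt2\,N^{(1-\theta)/2}u_h,
\]
where $u_h=\sum_{i\ge0}|a_ib_{i+h}|(i+h+1)^{\theta/2}$. By \eqref{ab},
\[
u_h\ll\sum_{i\ge0}(i+1)^{-3/4-\theta/2}(i+h+1)^{-3/4}\le(h+1)^{-1/2-\theta/4}\sum_{i\ge0}(i+1)^{-1-\theta/4}.
\]
So $\sum_hu_h^2\ll1$. The diagonals $r=s-h$ are treated by interchanging $a$ and $b$. This proves the bound for $f_h$, and \eqref{W} yields \eqref{loc} and $\|D(I)\|_p\ll N^{1/2}$. Consequently $\|Z(I)\|_p\ll N^{1/2}$.

The maximum is handled by the usual dyadic argument, cf.\ \citet{Moricz1976}. Prolong $I$ to length $2^m<2N$. Each initial segment is a disjoint union of dyadic subintervals, at most one of each length $2^r$, and there are $2^{m-r}$ dyadic subintervals of that length. Therefore the $L_p$-norm of the maximum is $\ll\sum_{r=0}^m2^{(m-r)/p}2^{r/2}\ll N^{1/2}$, since $p>2$.
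\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
Let $\Phi$ be the standard normal distribution function. If $s=0$, take $G=\Phi^{-1}(U)$. Otherwise let $F$ be the distribution function of $T=S/s$. The variable $V=(1-U)F(T-)+UF(T)$ is uniform on $(0,1)$, and $T=F^{-1}(V)$ a.s. Put $G=\Phi^{-1}(V)$ and $\Delta=\sup_x|F(x)-\Phi(x)|\le1$. Chebyshev's inequality gives $|F(x)-\Phi(x)|\le x^{-2}$, so that
\[
E|T-G|=\int_\R|F(x)-\Phi(x)|\,dx\le\int_\R\min(\Delta,x^{-2})\,dx=4\Delta^{1/2}\le4\Delta^{1/p}.
\]
The Berry--Esseen theorem for $2<p\le3$ \citep[Chapter~V]{Petrov1975} states that $\Delta\le As^{-p}\sum_iE|X_i|^p$ with an absolute constant $A$. Multiplying by $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $n$ and drop it from the notation. We may assume $\eta\le\theta/2$. Choose integers $\mu\ge(1/2-1/p)^{-1}$ and $\kappa\ge(\mu+1)/\eta$, and put
\[
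N_j=j^\kappa,\qquad t_0=0,\qquad t_j=N_1+\dots+N_j,\qquad I_j=(t_{j-1},t_j]\cap\N .
\]
Cut $I_j$ into $j^\mu$ intervals $J$ of length $j^{\kappa-\mu}$. Let $S_j$ be the sum of the corresponding variables $Z(J)$, and let $s_j^2=\Var S_j$. The $S_j$ are independent. Extend the probability space by uniform variables $U_j$ and standard Brownian bridges $W_j^0$ on $[0,1]$, all independent of each other and of the innovations. The same extension serves every $n$.

\emph{Coupling of the blocks.} By \eqref{loc} and the triangle inequality,
\begin{equation}\label{e1}
\|D(I_j)-S_j\|_2\ll j^\mu N_j^{1/2-\eta}\le\sqrt{N_j}/j .
\end{equation}
Lemma~\ref{L2}, applied to $(S_j,U_j)$, and \eqref{max} give independent standard normal variables $G_j$ with
\begin{equation}\label{e2}
E|S_j-s_jG_j|\ll j^{\mu/p}(N_j/j^\mu)^{1/2}\le\sqrt{N_j}/j .
\end{equation}
Next, $\Var D(I_j)=\Var D_{t_j}-\Var D_{t_{j-1}}-2\Cov(D_{t_{j-1}},D(I_j))$. Using \eqref{cov}, \eqref{V}, $t_j\le jN_j$ and $\kappa\eta\ge3$, we obtain
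\[
|\Var D(I_j)-\alpha^2N_j|\ll(1+M)\,t_j^{1-\eta}\le(1+M)N_j/j^2 .
\]
As $|x-y|\le|x^2-y^2|^{1/2}$ for $x,y\ge0$, this and \eqref{e1} give
\begin{equation}\label{e3}
|s_j-\alpha\sqrt{N_j}|\ll(1+\sqrt M)\sqrt{N_j}/j .
\end{equation}
Define a standard Brownian motion by $B(0)=0$ and
\[
B(t_{j-1}+uN_j)=B(t_{j-1})+\sqrt{N_j}\,[uG_j+W_j^0(u)],\qquad 0\le u\le1,\ j\ge1 .
\]

\emph{Summation of the errors.} Put $H(t)=D_t-\alpha B(t)$ and
\[
e_j=|H(t_j)-H(t_{j-1})|,\qquad \omega_j=\sup_{t_{j-1}\le t\le t_j}|H(t)-H(t_{j-1})| .
\]
Since $e_j=|D(I_j)-\alpha\sqrt{N_j}G_j|$, the bounds \eqref{e1}--\eqref{e3} give $Ee_j\ll(1+\sqrt M)\sqrt{N_j}/j$. By \eqref{max}, Brownian scaling and $\alpha\ll1$, we have $\|\omega_j\|_p\ll\sqrt{N_j}$. Let $\beta$ be the midpoint of $(1/p,1/2)$, and put
\[
g_j=j^\beta\sqrt{N_j},\qquad R=\sum_{j\ge1}\frac{e_j}{g_j}+\Big(\sum_{j\ge1}\frac{\omega_j^p}{g_j^p}\Big)^{1/p},\qquad \lambda=\frac{1/2-\beta}{\kappa+1}.
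\]
The series $\sum j^{-1-\beta}$ and $\sum j^{-\beta p}$ converge, so $ER\ll1+\sqrt M$. Every $t\ge1$ lies in some $[t_{j-1},t_j]$ with $j\ge2$, and then $j^{\kappa+1}\ll t$. Since $g_j$ increases,
\[
|H(t)|\le\sum_{i<j}e_i+\omega_j\le Rg_j=R\,(j^{\kappa+1})^{1/2-\lambda}\ll R\,t^{1/2-\lambda}.
\]
For $0<t<1$ we have $H(t)=-\alpha B(t)$, and
\[
E\sup_{0<t<1}\frac{|B(t)|}{t^{1/2-\lambda}}\le\sum_{i\ge0}2^{(i+1)(1/2-\lambda)}E\sup_{t\le2^{-i}}|B(t)|\ll\sum_{i\ge0}2^{-i\lambda}\ll1 .
\]
Thus $C_n=\sup_{t>0}t^{\lambda-1/2}|H(t)|$ satisfies $EC_n\ll1+\sqrt{M_n}$, and \eqref{SA} holds. Because $(k/n)n^{1/2-\lambda}\le k^{1/2-\lambda}$ for $k\le n$, \eqref{SA0} follows. Dividing \eqref{SA} and \eqref{SA0} by $\sqrt n$ gives \eqref{SA1} and \eqref{SA2}.
\end{proof}

This completes the proof of the main theorem. It remains to prove the two supplements.

\begin{proof}[Proof of Corollary~\ref{C1}]
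Let $c=\sup_nEC_n<\infty$, let $F_n$ be the distribution function of $C_n$, and take a single uniform variable $U$. The variable $C_n'=F_n^{-1}(U)$ has the law of $C_n$, and Markov's inequality gives $C_n'\le C:=c/(1-U)$. Given $U$, draw for each $n$ a pair from the regular conditional law of $(D_{n\bullet},B_n)$ given $C_n$, evaluated at $C_n'$. This law exists because $\R^\N\times C[0,\infty)$ is Polish. The resulting triple has the law of $(D_{n\bullet},B_n,C_n)$, so it satisfies \eqref{SA}--\eqref{SA2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For (ii), repeat the proof of Theorem~\ref{T1} with $\eta=\theta/2$, replacing $\alpha$ on $(t_{j-1},t_j]$ by $s_j/\sqrt{N_j}$, which is $\ll1$ by \eqref{max}. Then $e_j=|D(I_j)-s_jG_j|$, and \eqref{e3}, the only step which required \eqref{V}, is not needed.

For (i) we compare quadratic variations, a device also used for lower bounds by \citet{LiWu2026}. Fix $n$. In this proof the implied constants may depend on $n$ and on the given coupling, but not on $k$. Since only $t\ge1$ is used, we may assume $\lambda\le\theta/2$. Put $\rho=(1/2-1/p)\lambda/2$. Cut $\{1,\dots,k\}$ into $m=\lceil k^{\lambda/2}\rceil$ intervals $J_i$ of length at most $2k/m$. Let $\mathbf D$, $\mathbf Z$ and $\mathbf B$ be the vectors of the $D(J_i)$, the $Z(J_i)$ and the Brownian increments over these intervals. Write $|\cdot|$ for the Euclidean norm, and put $s^2=E|\mathbf Z|^2$.

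By \citet{vBE1965}, $E|\sum_i X_i|^r\le2\sum_i E|X_i|^r$ for independent centered variables and $1\le r\le2$. With $r=p/2$ and \eqref{max}, this gives
\[
E\big||\mathbf Z|-s\big|\le\big(E\big||\mathbf Z|^2-s^2\big|\big)^{1/2}\ll k^{1/2}m^{1/p-1/2}\le k^{1/2-\rho}.
\]
By \eqref{loc}, both $E|\mathbf D-\mathbf Z|$ and $|s-\|D_k\|_2|$ are $\ll mk^{(1-\theta)/2}\ll k^{1/2-\rho}$. Hence
\[
E\big||\mathbf D|-\|D_k\|_2\big|\ll k^{1/2-\rho},\qquad E\big||\mathbf B|-\sqrt k\big|\ll k^{1/2-\rho},
\]
where the second bound is obtained like the one for $\mathbf Z$. Both concern only the marginal laws of $\mathbf D$ and $\mathbf B$, so they hold for the given versions.

Choose $c_0$ with $P(C_n\le c_0)>1/2$. On this event \eqref{SA} gives
\[
|\mathbf D-\alpha\mathbf B|\le2c_0\sqrt m\,k^{1/2-\lambda}\ll k^{1/2-\rho}.
\]
By Markov's inequality, the event contains an outcome at which $||\mathbf D|-\|D_k\|_2|$ and $||\mathbf B|-\sqrt k|$ are both $\ll k^{1/2-\rho}$. Therefore $|\|D_k\|_2-\alpha\sqrt k|\ll k^{1/2-\rho}$. Multiplying by $\|D_k\|_2+\alpha\sqrt k\ll\sqrt k$ gives \eqref{V} with $\eta=\rho$.
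\end{proof}

\end{document}
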